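\documentclass[twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[cmtip,all]{xy}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\C}[1]{\mathbf{#1}}
\newcommand{\To}{\longrightarrow}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Gillet--Grayson construction of a Waldhausen category]{On the Gillet--Grayson construction of a Waldhausen category}
\author{Claude}
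\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D10, 19D06, 19B99, 18F25}
\keywords{$K$-theory, Waldhausen category, $G$-construction, algebraic $K$-theory of spaces, $K$-theory of varieties}

\begin{abstract}
We prove that the $k$-fold Gillet--Grayson construction of any Waldhausen category admits a $k$-connected map to its $K$-theory space, so the infinite iterate is always a model for $K$-theory. One step is enough in the presence of cones, in particular for the algebraic $K$-theory of spaces. No finite number of steps is enough for algebraic varieties.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The $K$-theory space of a Waldhausen category $\C W$ is defined in \cite{Wal} as a loop space,
$$K\C W=\Omega\abs{wS.\C W},$$
so it does not come with cells described by diagrams in $\C W$. For exact categories, Gillet and Grayson \cite{GG} found a model which does. Its vertices are pairs of objects $(X,Y)$, thought of as differences $X-Y$. An edge from $(X_0,Y_0)$ to $(X_1,Y_1)$ consists of two short exact sequences with the same quotient,
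$$\xymatrix@R=3pt{X_0\;\ar@{>->}[r]&X_1\ar@{->>}[rd]&\\&&Q.\\Y_0\;\ar@{>->}[r]&Y_1\ar@{->>}[ru]&}$$
This is the $G$-construction. Nenashev's presentation of $K_1$ \cite{Nen} rests on it, and its iterates $G^k$ are the targets of Grayson's exterior power operations \cite{Gra89}.

The definition makes sense for any Waldhausen category, and there is always a natural map
$$\gamma\colon\abs{wG.\C W}\To K\C W.$$
Gunnarsson, Schw\"anzl, Vogt and Waldhausen \cite{GSVW} proved that $\gamma$ is a homotopy equivalence when $\C W$ is pseudo-additive. To reach the algebraic $K$-theory of spaces, which was their motivation, they replaced spaces by prespectra. Muro and Tonks \cite{MT08} pointed out that no version of the construction was known to work for every Waldhausen category. For this reason they obtained their representatives for $K_1\C W$, the pairs of weak cofiber sequences, from the algebraic model of the $1$-type in \cite{MT07}. Their theorem implies that $\gamma$ is onto on $\pi_1$.

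Here we give a version which works for every Waldhausen category and in all degrees. We show that the natural map
$$\gamma_k\colon\abs{wG^k\C W}\To K\C W$$
is bijective on $\pi_n$ for $n<k$ and surjective for $n=k$. Hence the union $G^\infty\C W$ of the iterates, which is a simplicial Waldhausen category, satisfies
$$\abs{wG^\infty\C W}\simeq K\C W.$$

We also prove that $\gamma$ itself is a homotopy equivalence if weak equivalences satisfy two out of three and every object admits a cofibration into an acyclic one. In particular the passage to prespectra in \cite{GSVW} is unnecessary,
$$A(X)\simeq\abs{hG.R_f(X)}.$$
This comes from a theorem on exact functors $f\colon\C A\to\C B$. Between categories with factorizations, it says that Waldhausen's relative construction $\abs{wS.f}$ is the homotopy fiber of $\abs{wS.\C A}\to\abs{wS.\C B}$ if and only if its set of components is a group.

In general iteration cannot be avoided, and our estimate is optimal. For the category of maps of finite pointed sets, and for algebraic varieties over any field, the kernel of $\pi_k\gamma_k$ has an element of infinite order for every $k\geq1$.

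The three proofs use different ideas. For the convergence theorem we regard $K$-theory as the additive approximation to direct sum $K$-theory, a point of view which goes back to \cite{Wal}, see also \cite{Bar}. The calculation which shows that $\pi_0\abs{wG.\C W}=K_0\C W$ can then be applied to the lowest homotopy group of the difference between the two theories, and it kills that group. The theorem on cones follows the plan of \cite{GG,Gra87,GSVW}: one applies Quillen's Theorem B, after making the fibers into $H$-spaces by means of push-outs. Those papers compare the fibers through an identification of $Y\cup_BY$ with $Y\vee Y/B$, which is not available for spaces. We use instead that coning off $B$ is a translation in the $H$-space. The counterexamples are detected by explicit cocycles, which count the cells that are attached non-trivially in all entries of a simplex at once.

\section{The iterated $G$-construction}\label{defs}

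Our reference for Waldhausen categories is \cite[\S1]{Wal}. They are small and have a distinguished zero object $*$, which exact functors preserve. No cylinder, saturation or extension axiom is assumed unless we say so. Realizations of multisimplicial spaces and spectra are understood as homotopy colimits.

Let $\C C$ be a Waldhausen category and let $P.\C C$ be the simplicial path object of $S.\C C$. Thus $P_n\C C=S_{n+1}\C C$ consists of flags
$$X_\bullet=(X_0\into X_1\into\cdots\into X_n)$$
with chosen cofibers $X_j/X_i$, and the $i$th face omits $X_i$. The unused face of $S.\C C$ is a simplicial exact functor $\rho\colon P.\C C\to S.\C C$, which keeps only the cofibers. The unused degeneracy contracts $P.\C C$ to the trivial category through exact functors.

\begin{defn}[{\cite[1.5.4]{Wal}, \cite{GG,GSVW}}]
For an exact functor $f\colon\C A\to\C B$, let $S.f$ be the pull-back $S.\C A\times_{S.\C B}P.\C B$. Its objects are written $(A_\bullet,Y_\bullet)$. It is a simplicial Waldhausen category, with cofibrations, weak equivalences and push-outs defined componentwise. The \emph{$G$-construction} of $\C C$ is the case of the diagonal $\C C\to\C C\times\C C$, that is, the pull-back
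\begin{equation}\label{Gsq}
\begin{array}{c}\xymatrix{G.\C C\ar[r]\ar[d]&P.\C C\ar[d]^\rho\\P.\C C\ar[r]^\rho&S.\C C.}\end{array}
\end{equation}
\end{defn}

We need three results of Waldhausen. The last two are consequences of his additivity theorem.
\begin{enumerate}
\item[(W1)] Transposition of diagrams is a natural isomorphism of Waldhausen categories $S_mS_n\C C\cong S_nS_m\C C$ \cite[1.1.5]{Wal}. Since $S_m$ preserves the pull-back \eqref{Gsq}, we also have $S_mG_n\C C\cong G_nS_m\C C$, naturally in $[m]$, $[n]$ and $\C C$.
\item[(W2)] The functor $S_nf\to S_n\C A\times\C B$, $(A_\bullet,Y_\bullet)\mapsto(A_\bullet,Y_0)$, induces a homotopy equivalence in $K$-theory \cite[proof of 1.5.5]{Wal}.
\item[(W3)] The natural map $\abs{wS.\C C}\to\Omega\abs{wS.S.\C C}$ is a homotopy equivalence \cite[1.5.3]{Wal}.
\end{enumerate}

We write $G^k\C C$ for the $k$-simplicial Waldhausen category $G.\cdots G.\C C$, and similarly $S^k\C C$. Explicitly, an object of $G_{n_1}\cdots G_{n_k}\C C$ is a family
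\begin{equation}\label{sheets}
(X^\eps)_{\eps\in\{+,-\}^k},\qquad X^\eps\in P_{n_1}\cdots P_{n_k}\C C,
\end{equation}
such that $X^\eps$ and $X^{\eps'}$ have the same image under $\rho$ in the $i$th direction whenever $\eps$ and $\eps'$ differ only in the $i$th place.

There is an exact functor $\iota\colon\C C\to G.\C C$, $X\mapsto(X,*)$, whose source is simplicially constant. It induces inclusions $G^k\C C\to G^{k+1}\C C$, and we let $G^\infty\C C$ be the union of the diagonal simplicial objects.

As $\abs{wP.\C C}$ is naturally contractible, the square \eqref{Gsq} defines a map $\gamma\colon\abs{wG.\C C}\to\Omega\abs{wS.\C C}$. Doing this in each of the $k$ directions and using (W3) we get
$$\gamma_k\colon\abs{wG^k\C C}\To\Omega^k\abs{wS^k\C C}\simeq K\C C,\qquad k\geq1.$$

\begin{lem}\label{group}
For $k\geq1$, the monoid $\pi_0\abs{wG^k\C C}$ under $\vee$ is a group.
\end{lem}

\begin{proof}
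In $wG.\C C$ the sum of the vertices $(X,Y)$ and $(Y,X)$ is isomorphic to $(Z,Z)$, where $Z=X\vee Y$. Two copies of $*\into Z\onto Z$ form an edge from $(*,*)$ to $(Z,Z)$. This settles $k=1$. In general the monoid is a quotient of $\pi_0\abs{wG.(G_0\cdots G_0\C C)}$.
\end{proof}

\section{The $G$-construction and $K$-theory}\label{statements}

Our first theorem has no hypotheses.

\begin{thm}\label{main}
Let $\C W$ be a Waldhausen category and $k\geq1$. The map
$$\gamma_k\colon\abs{wG^k\C W}\To K\C W$$
induces an isomorphism on $\pi_n$ for $n<k$ and an epimorphism for $n=k$. Moreover, $\abs{wG^\infty\C W}$ and $K\C W$ are connected by a natural chain of homotopy equivalences.
\end{thm}

\begin{defn}
A Waldhausen category is \emph{saturated} if weak equivalences satisfy two out of three. A \emph{cone} on an object $B$ is a cofibration $B\into C$ such that $C\to*$ is a weak equivalence. We say that a Waldhausen category \emph{has cones} if it is saturated and every object has a cone, and that it is \emph{derivable} if it is saturated and every morphism factors as a cofibration followed by a weak equivalence. No functoriality is required.
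\end{defn}

Derivable categories have cones, as we see by factoring $B\to*$.

\begin{thm}\label{cones}
If $\C W$ has cones then $\gamma\colon\abs{wG.\C W}\to K\C W$ is a homotopy equivalence.
\end{thm}

The last theorem concerns two categories whose weak equivalences are the isomorphisms. The first, $\C M$, is the category of maps $E\to V$ between finite pointed sets, with commutative squares as morphisms and levelwise injections as cofibrations. The second, $\C V$, is the category of algebraic varieties over a fixed field described in the appendix. Its cofiber sequences are
$$Z\into X\onto X\setminus Z$$
for $Z$ a closed subvariety of $X$.

\begin{thm}\label{sharp}
Let $\C W$ be $\C M$ or $\C V$. For every $k\geq1$, the kernel of
$$\pi_k\abs{wG^k\C W}\onto K_k\C W$$
contains an element of infinite order.
\end{thm}

The proofs occupy Sections \ref{proofmain}, \ref{sectioncones} and \ref{proofsharp}, respectively. We begin by lifting the maps $\gamma_k$ to spectra.

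\section{Spectra associated with a Waldhausen category}\label{spectra}

\begin{defn}
An \emph{invariant} is a functor $E$ from Waldhausen categories and exact functors to spectra which preserves finite products up to equivalence. In particular it vanishes on the trivial category. We associate with $E$ two new invariants,
$$(\Gamma E)(\C C)=\abs{E(G.\C C)},\qquad (LE)(\C C)=\Omega\abs{E(S.\C C)}.$$
We call $E$ \emph{$n$-connective} if $\pi_iE(\C C)=0$ for all $i<n$ and all $\C C$.
\end{defn}

The operations $\Gamma$ and $L$ preserve equivalences and fiber sequences of invariants, because realization of spectra does. The functor $\iota$ and the square \eqref{Gsq}, in which $\abs{E(P.\C C)}\simeq0$, induce maps
$$\iota\colon E\To\Gamma E,\qquad\gamma\colon\Gamma E\To LE,$$
which are natural in $E$. By iteration we get $\gamma_k\colon\Gamma^kE\to L^kE$.

Coproducts make $\abs{w\C C}$ the underlying space of a special $\Gamma$-space in the sense of Segal, functorially in $\C C$, see \cite[\S2]{Seg} and \cite[1.8]{Wal}. Let $\F\C C$ be the associated connective spectrum. Then $\F$ is an invariant, and $\abs{w\C C}\to\Omega^\infty\F\C C$ is a group completion. Segal's construction commutes with realization. Hence, by \cite[Proposition 1.4]{Seg}, for any multisimplicial Waldhausen category $\C C.$ such that $\pi_0\abs{w\C C.}$ is a group we have
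\begin{equation}\label{gc}
\abs{w\C C.}\stackrel{\simeq}\To\Omega^\infty\abs{\F(\C C.)}.
\end{equation}
This applies to $S^k\C C$, whose realization is connected, and to $G^k\C C$ by Lemma \ref{group}. Therefore
$$\K=L\F$$
is a connective spectrum with underlying space $K\C C$, and the map $\gamma_k$ of Section \ref{defs} is obtained from $\gamma_k\colon\Gamma^k\F\to L^k\F$ by applying $\Omega^\infty$.

Since $S_0\C C$ is trivial and $S_1\C C=\C C$, the inclusion of the $1$-skeleton gives a natural map $\kappa\colon\F\to\K$.

\begin{lem}\label{basic}
\begin{enumerate}
\item The fiber $\N$ of $\kappa$ is a $0$-connective invariant.
\item $L\kappa$ is an equivalence, that is, $L\N\simeq0$.
\item The maps $\iota\colon\K\to\Gamma\K$ and $\gamma\colon\Gamma\K\to L\K$ are equivalences.
\end{enumerate}
\end{lem}

\begin{proof}
Both $\F$ and $\K$ are $0$-connective, and $\pi_0\kappa$ is onto because $K_0$ is generated by classes of objects. This proves (1).

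The map $\abs{\F(S.\C C)}\to\abs{\K(S.\C C)}\simeq\Omega\abs{\F(S.S.\C C)}$ is a map of connective spectra. By \eqref{gc}, on underlying spaces it is the equivalence (W3), up to the transposition (W1). This proves (2).

By (W2), applied to the identity and to the diagonal,
$$\K(P_n\C C)\simeq\K(S_n\C C)\times\K\C C,\qquad\K(G_n\C C)\simeq\K(S_n\C C)\times\K\C C\times\K\C C,$$
and the functors in \eqref{Gsq} induce the obvious projections. So for each $n$, $\K$ takes \eqref{Gsq} to a cartesian square, and $\K\C C\to\K(G_n\C C)\to\K(P_n\C C)$ is a fiber sequence, where the maps are $\iota$ and the second projection. Now (3) follows by realization, since $\abs{\K(P.\C C)}\simeq0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

The theorem rests on the fact that $\Gamma$ raises the connectivity of the invariants killed by $L$.

\begin{prop}\label{raise}
Let $E$ be an $n$-connective invariant with $LE\simeq0$. Then $\Gamma E$ is $(n+1)$-connective and $L\Gamma E\simeq0$.
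\end{prop}

\begin{proof}
By (W1),
$$\abs{(\Gamma E)(S.\C C)}\simeq\bigl|[p]\mapsto\abs{E(S.G_p\C C)}\bigr|,$$
and each $\abs{E(S.G_p\C C)}$ is trivial by hypothesis. Hence $L\Gamma E\simeq0$.

Put $H=\pi_nE$, a functor to abelian groups which preserves finite products. We use the spectral sequence $H_p(\pi_qX_\bullet)\Rightarrow\pi_{p+q}\abs{X_\bullet}$ of a simplicial spectrum. For $X_\bullet=E(S.\C C)$ we have $X_0\simeq0$, so $\pi_{n+1}\abs{X_\bullet}$ is the cokernel of
\begin{equation}\label{onto}
d_0-d_1+d_2\colon H(S_2\C C)\To H(\C C).
\end{equation}
Here $d_0$, $d_1$ and $d_2$ take $A\into B\onto C$ to $C$, $B$ and $A$, respectively. As $LE\simeq0$, the map \eqref{onto} is surjective.

For $X_\bullet=E(G.\C C)$ we find that $\Gamma E$ is $n$-connective and that $\pi_n(\Gamma E)(\C C)$ is the coequalizer of the two face maps
$$H(G_1\C C)\rightrightarrows H(\C C\times\C C)=H(\C C)\oplus H(\C C).$$
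Consider the exact functor $(1,s_0d_0)\colon S_2\C C\to G_1\C C$. It takes $A\into B\onto C$ to the edge
$$(A\into B\onto C,\;\;{*}\into C\onto C)$$
from $(A,*)$ to $(B,C)$. Hence, in the coequalizer,
$$(d_1x-d_2x,\;d_0x)=0,\qquad x\in H(S_2\C C).$$
For $x=s_0y$ this says that $(y,y)=0$ for all $y\in H(\C C)$. So the coequalizer is generated by the elements $(y,0)$, and $(d_1x-d_2x-d_0x,0)=0$ for all $x$. Since \eqref{onto} is surjective, the coequalizer vanishes.
\end{proof}

By Lemma \ref{basic} (1), (2) and induction, the proposition shows that $\Gamma^k\N$ is $k$-connective. For $k\geq1$ consider the commutative square
\begin{equation}\label{compare}
\begin{array}{c}\xymatrix{\Gamma^k\F\ar[r]^{\Gamma^k\kappa}\ar[d]_{\gamma_k}&\Gamma^k\K\ar[d]^{\gamma_k}\\L^k\F\ar[r]^{L^k\kappa}&L^k\K.}\end{array}
\end{equation}
The bottom map is an equivalence by Lemma \ref{basic} (2). By Lemma \ref{basic} (3), any invariant obtained from $\K$ by applying $\Gamma$ and $L$ is equivalent to $\K$. By naturality, $\iota$ and $\gamma$ are equivalences for all such invariants, so the right hand map is an equivalence. Therefore the fiber of the left hand map is $\Gamma^k\N$. Its connectivity gives the first assertion of the theorem.

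For the second, take homotopy colimits along $\iota$,
$$\operatorname*{hocolim}_k\Gamma^k\F\To\operatorname*{hocolim}_k\Gamma^k\K\longleftarrow\K.$$
The first map is an equivalence because the connectivity of $\Gamma^k\N$ tends to infinity. We have just seen that the second one is an equivalence too. By \eqref{gc}, the underlying space of the left hand term at $\C W$ is $\abs{wG^\infty\C W}$. This proves Theorem \ref{main}.

\section{Waldhausen categories with cones}\label{sectioncones}

An exact functor $f\colon\C A\to\C B$ is \emph{cofinal} if for every object $Q$ of $\C B$ there are objects $Q'$ of $\C B$ and $A$ of $\C A$ with $Q\vee Q'\cong f(A)$. The diagonal is cofinal, since $(X,Y)\vee(Y,X)\cong(X\vee Y,X\vee Y)$. For exact categories the next result has a counterpart in Grayson's theorem on dominant functors \cite{Gra87}.

\begin{thm}\label{relative}
Let $f\colon\C A\to\C B$ be an exact functor, and consider the square
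\begin{equation}\label{relsq}
\begin{array}{c}\xymatrix{\abs{wS.f}\ar[r]\ar[d]&\abs{wS.\C A}\ar[d]\\\abs{wP.\C B}\ar[r]&\abs{wS.\C B}.}\end{array}
\end{equation}
\begin{enumerate}
\item If $\C B$ has cones and $f$ is cofinal, the square is homotopy cartesian.
\item If $\C A$ and $\C B$ are derivable, the square is homotopy cartesian if and only if the monoid $\pi_0\abs{wS.f}$ is a group.
\end{enumerate}
\end{thm}

Theorem \ref{cones} is part (1) for the diagonal of $\C W$, since the homotopy fiber of the diagonal of $\abs{wS.\C W}$ is its loop space.

Until the end of the proof we fix $f$ and assume that $\C B$ is saturated. Given an object $B$ of $\C B$, let $R_n(B)$ be the following category. An object is an object $(A_\bullet,Y_\bullet)$ of $S_nf$ together with a cofibration $B\into Y_0$. A morphism is a weak equivalence in $S_nf$ compatible with the maps from $B$. These categories form a simplicial category, whose realization we denote by $R(B)$. Its vertices are the cofibrations with source $B$, and $R(*)=\abs{wS.f}$.

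Choose coproducts in $\C A$, with $*\vee*=*$, and push-outs along cofibrations in $\C B$. We obtain three kinds of simplicial functors, which are well defined on morphisms by the gluing axiom.
\begin{itemize}
\item The \emph{sum} on $R_\bullet(B)$,
$$(A_\bullet,Y_\bullet)+(A'_\bullet,Y'_\bullet)=(A_\bullet\vee A'_\bullet,\;Y_\bullet\cup_BY'_\bullet).$$
\item For any $g\colon B\to B'$, the \emph{cobase change} $g_*\colon R_\bullet(B)\to R_\bullet(B')$,
$$g_*(A_\bullet,Y_\bullet)=(A_\bullet,\;Y_\bullet\cup_BB').$$
\item For a cofibration $j\colon B\into B'$, the \emph{restriction} $j^*\colon R_\bullet(B')\to R_\bullet(B)$, given by composition with $j$.
\end{itemize}
In each case the cofibers of the new flag are chosen to be the image under $f$ of the first component. The following statements hold up to simplicial natural isomorphism, hence up to homotopy after realization. The sum is associative and commutative, with unit the vertex $1_B$. Cobase change preserves sums and is functorial in $g$. Finally, $j^*j_*$ is the translation by the vertex $j$,
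\begin{equation}\label{transl}
j^*j_*(x)\cong j+x.
\end{equation}
In particular $M(B)=\pi_0R(B)$ is a commutative monoid, and $j^*j_*$ is a homotopy equivalence whenever the class $[j]$ is invertible in $M(B)$. We have
\begin{equation}\label{zero}
[j]=0\quad\text{if $j$ is a weak equivalence or has a cofiber of the form $f(A)$,}
\end{equation}
for then $1_B$ is joined to $j$ by a morphism of $R_0(B)$ or by an object of $R_1(B)$.

Write $i_B\colon R(*)\to R(B)$ and $q_B\colon R(B)\to R(*)$ for the cobase changes along $*\to B$ and $B\to*$. Then $q_Bi_B\simeq1$, and $q_{B'}g_*\simeq q_B$ for every $g\colon B\to B'$.

\begin{lem}\label{key}
Suppose that $B$ has a cone $j\colon B\into C$ such that $[j]$ is invertible in $M(B)$. Then $q_B$ is a homotopy equivalence.
\end{lem}

\begin{proof}
For any cofibration $C\into Y$ there are natural maps under $C$,
$$Y\longleftarrow C\vee Y\To C\vee Y/C,$$
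where $C$ maps to the first summand of the coproducts. By saturation $*\to C$ is a weak equivalence. Hence so is $Y\to C\vee Y$, by gluing, and so is its retraction, the left hand map. The right hand map is a weak equivalence by gluing, since $C\to*$ is one. Applied to flags, both maps induce the identity on cofibers. They therefore give simplicial natural transformations connecting the identity of $R_\bullet(C)$ with $i_Cq_C$. Thus $q_C$ is a homotopy equivalence.

By \eqref{transl}, $j_*$ has a left homotopy inverse, hence so does $q_B\simeq q_Cj_*$. But $q_B$ also has the right homotopy inverse $i_B$.
\end{proof}

\begin{lem}\label{thmB}
If $M(*)$ is a group and $q_B$ is a homotopy equivalence for all $B$, then \eqref{relsq} is homotopy cartesian.
\end{lem}

\begin{proof}
Every $g_*$ is a homotopy equivalence, since $q_{B'}g_*\simeq q_B$. Every $M(B)\cong M(*)$ is a group, so every $j^*$ is a homotopy equivalence by \eqref{transl}.

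Consider the bisimplicial category
$$T_{m,n}(f)=w\bigl(S_{m+1+n}\C B\times_{S_n\C B}S_n\C A\bigr),$$
where $S_{m+1+n}\C B\to S_n\C B$ is the restriction to the last $n+1$ vertices. An object is a flag
$$*=B_0\into\cdots\into B_m\into Y_0\into\cdots\into Y_n$$
with chosen cofibers, together with a lift of $(Y_j/Y_i)_{i\leq j}$ to $S_n\C A$. Restriction to the first $m+1$ vertices defines $p\colon T_{m,n}(f)\to wS_m\C B$. The fiber $p^{-1}(B_\bullet)$ is equivalent to $R_n(B_m)$, simplicially in $n$, by forgetting the cofibers $Y_j/B_i$.

Fix $m$. The inclusion of $p^{-1}(B_\bullet)$ in the comma category $p/B_\bullet$ has a left adjoint. It takes a flag beginning with $B'_\bullet$, together with a weak equivalence $B'_\bullet\to B_\bullet$, to the flag with terms $Y_j\cup_{B'_m}B_m$. The maps $Y_j\to Y_j\cup_{B'_m}B_m$ are weak equivalences by gluing, and the maps given by the universal property of the push-out are weak equivalences by saturation. So, after realizing in $n$, we have $\abs{p/B_\bullet}\simeq R(B_m)$, and a morphism of $wS_m\C B$ induces a cobase change on these spaces, which is a homotopy equivalence.

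As in the proof of Theorem B in \cite[\S1]{Qui}, $\abs{T_{m,\bullet}(f)}$ is the homotopy colimit of the functor $B_\bullet\mapsto\abs{p/B_\bullet}$, compatibly with the maps to $\abs{wS_m\C B}$. Indeed, this holds naturally for each $n$. Quillen's lemma there says that if a functor to spaces takes all morphisms to homotopy equivalences, then its values are the homotopy fibers of the projection from its homotopy colimit. Hence $R(B_m)\simeq\abs{p^{-1}(B_\bullet)}$ is the homotopy fiber over $B_\bullet$ of
\begin{equation}\label{levelm}
\abs{T_{m,\bullet}(f)}\To\abs{wS_m\C B}.
\end{equation}

Now let $m$ vary. An operator $\theta\colon[l]\to[m]$ induces on these fibers the composite
$$R(B_m)\To R(B_{\theta(l)})\To R(B_{\theta(l)}/B_{\theta(0)})$$
of a restriction and a cobase change, which is a homotopy equivalence. So \eqref{levelm} is a map of simplicial spaces all of whose structure squares are homotopy cartesian. By \cite[Proposition 1.6]{Seg}, the square comparing degree $0$ with the realization is then homotopy cartesian. This square is the left hand rectangle in
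$$\xymatrix{\abs{wS.f}\ar[r]\ar[d]&\abs{T(f)}\ar[r]^\simeq\ar[d]&\abs{wS.\C A}\ar[d]\\
\abs{wP.\C B}\ar[r]\ar[d]_\simeq&\abs{T(1_{\C B})}\ar[r]^\simeq\ar[d]^\simeq_p&\abs{wS.\C B}\\
{*}\ar[r]&\abs{wS.\C B}.&}$$
The two horizontal maps on the right are equivalences because, for fixed $n$, repeating the first vertex of $[n]$ is an extra degeneracy in the direction of $m$. The lower vertical maps are equivalences because, for fixed $m$, repeating the last vertex of $[m]$ is an extra degeneracy for $T_{m,\bullet}(1_{\C B})$. Hence the upper left square is homotopy cartesian, and so is the upper rectangle, which is \eqref{relsq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
(1) Given $j\colon B\into Y$, choose $Q'$ with $Y/B\vee Q'\cong f(A)$. The sum of $j$ and $B\into B\vee Q'$ is $B\into Y\vee Q'$, whose class vanishes by \eqref{zero}. So every $M(B)$ is a group, and Lemmas \ref{key} and \ref{thmB} apply.

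(2) If the square is homotopy cartesian then $Y\mapsto[Y]$ is an isomorphism from $M(*)$ to the cokernel of $K_0f$, which is a group.

Conversely, let $M(*)$ be a group. Call a cofibration $j\colon B\into B'$ \emph{small} if $[j]$ is in the image of $i_B\colon M(*)\to M(B)$. Such a class is invertible. Call an object \emph{good} if it has a small cone. By the two lemmas it is enough to prove that every object is good.

The cofibrations in \eqref{zero} and the inclusions $B\into B\vee B'$ are small, and so is any cobase change of a small cofibration. Small cofibrations are also closed under composition. Indeed, if $j\colon B\into B'$ and $j'\colon B'\into B''$ satisfy $[j]=i_Bx$ and $[j']=i_{B'}y=j_*i_By$, then \eqref{transl} gives
$$[j'j]=j^*[j']=[j]+i_By=i_B(x+y).$$
We deduce the following facts.
\begin{enumerate}
\item[(a)] If $B\into B'$ is small and $B'$ is good then $B$ is good, by composition.
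\item[(b)] Every $f(A)$ is good, because the image under $f$ of a cone on $A$ is small by \eqref{zero}.
\item[(c)] If $g\colon B\to B'$ is a weak equivalence then $B$ is good if and only if $B'$ is. For the cobase change along $g$ of a small cone is a small cone, by gluing and saturation. Conversely, factor $(g,1)\colon B\vee B'\to B'$ as a cofibration into $B''$ followed by a weak equivalence. Then $B\into B''$ and $B'\into B''$ are weak equivalences. If $B'$ is good then $B''$ is good by the first part, and $B$ is good by (a).
\item[(d)] If $B\into B'$ has cofiber $f(A)$ then $B$ is good if and only if $B'$ is. One direction is (a). For the other, let $B\into C$ be a small cone. Then $B'\into B'\cup_BC$ is small, and $B'\cup_BC\to f(A)$ is a weak equivalence by gluing. So $B'$ is good by (b), (c) and (a).
\end{enumerate}
By (c) and (d), all objects in the component of $*$ in $R(*)$ are good. Since $M(*)$ is a group, for any $B$ there is $B'$ such that $B\vee B'$ lies in that component. Then $B$ is good by (a).
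\end{proof}

Part (1) provides a model for the relative $K$-theory of any exact functor into a category with cones. For exact categories, compare \cite{Gra87}.

\begin{cor}
Let $f\colon\C A\to\C B$ be exact, where $\C B$ has cones. Define $f^\sharp\colon\C A\times\C B\to\C B\times\C B$ by $f^\sharp(A,B)=(f(A)\vee B,B)$. Then $\abs{wS.f^\sharp}$ is homotopy equivalent to the underlying space of the cofiber of $\K\C A\to\K\C B$.
\end{cor}

\begin{proof}
The functor $f^\sharp$ is cofinal, since it restricts to the diagonal of $\C B$. So $\abs{wS.f^\sharp}$ is the underlying space of the cofiber of $\K(f^\sharp)$. Moreover, $f^\sharp$ is the composite of $f\times1$ with $(X,Y)\mapsto(X\vee Y,Y)$, and the latter induces an equivalence in $K$-theory.
\end{proof}

\begin{cor}
Let $\C W$ be a saturated Waldhausen category with a cylinder functor satisfying the cylinder axiom. Then $\gamma_k$ is a homotopy equivalence for all $k\geq1$. In particular, if $R_f(X)$ is the category of finite retractive spaces over $X$ with the weak homotopy equivalences \cite[2.1]{Wal}, then
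$$A(X)\simeq\abs{hG^kR_f(X)},\qquad k\geq1.$$
\end{cor}

\begin{proof}
The cylinder functor extends objectwise to each $S_n\C W$ \cite[1.6.1]{Wal}, hence componentwise to $G_n\C W$, and the hypotheses are inherited. So all the categories in $G^{k-1}\C W$ have cones. By \eqref{compare} the fiber of $\gamma_k$ is $(\Gamma^k\N)(\C W)=\abs{(\Gamma\N)(G^{k-1}\C W)}$, and $\Gamma\N$ vanishes on categories with cones by Theorem \ref{cones}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{proofsharp}

Fix $k\geq1$. For a Waldhausen category $\C W$, let $C_*\C W$ be the total unnormalized chain complex of the $k$-simplicial abelian group $\pi_0\F(G^k\C W)$. The map from $\F$ to the Eilenberg--Mac Lane spectrum of $\pi_0\F$ induces a natural homomorphism
$$\psi\colon\pi_k\abs{wG^k\C W}\To H_k(C_*\C W).$$

Suppose that the weak equivalences of $\C W$ are the isomorphisms. Let $c$ be an integer-valued function on isomorphism classes of objects of $G_1\cdots G_1\C W$ which is additive under coproducts. Extended by zero to the other multidegrees, it is a $k$-cochain on $C_*\C W$. It is a cocycle provided that
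\begin{equation}\label{cocycle}
c(d_1y)=c(d_0y)+c(d_2y)
\end{equation}
for every object $y$ of multidegree $(1,\dots,2,\dots,1)$, the faces being taken in the direction of degree $2$.

Let $x=(X^\eps)$ be an object of $G_1\cdots G_1\C W$, as in \eqref{sheets}. Each $X^\eps$ is a $k$-cube of cofibrations with chosen iterated cofibers. Denote by $\bar X^\eps$ the last vertex of this cube. The total cofiber, obtained by applying $\rho$ in all directions, does not depend on $\eps$. We call it $Q(x)$. Thus we have $2^k$ maps
\begin{equation}\label{tops}
\bar X^\eps\To Q(x),
\end{equation}
each of which is a composite of projections onto cofibers.

For $y$ as in \eqref{cocycle}, applying $\rho$ in all directions gives a cofiber sequence
\begin{equation}\label{Qseq}
Q(d_2y)\into Q(d_1y)\onto Q(d_0y).
\end{equation}
The faces $d_0y$ and $d_1y$ have the same last vertices $\bar Y^\eps$, and those of $d_2y$ map to $\bar Y^\eps$ by cofibrations. The maps \eqref{tops} of the three faces are compatible with \eqref{Qseq}.

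\subsection*{Maps of finite pointed sets}
A \emph{cell} of an object $a\colon E\to V$ of $\C M$ is an element $e\neq*$ of $E$. It is \emph{attached} if $a(e)\neq*$. A cell of a subobject is attached there if and only if it is attached in the whole object. Each cell of $Q(x)$ has a unique preimage under each of the maps \eqref{tops}. We define
$$c(x)=\#\{\text{cells of $Q(x)$ whose preimage in $\bar X^\eps$ is attached for every $\eps$}\}.$$
This function is additive. By \eqref{Qseq}, the set of cells of $Q(d_1y)$ is the disjoint union of those of $Q(d_2y)$ and $Q(d_0y)$. For all three faces, the condition on a cell can be tested in the objects $\bar Y^\eps$. Hence \eqref{cocycle} holds.

We now construct a cycle. Put $A=(*\to\{v,*\})$ and $C=(\{e,*\}\to*)$, and let $B_0$ and $B_1$ be the maps $\{e,*\}\to\{v,*\}$ with $e\mapsto*$ and $e\mapsto v$, respectively. We have two cofiber sequences
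$$A\into B_0\onto C,\qquad A\into B_1\onto C.$$
Given a function $t\colon\{+,-\}^k\to\{0,1\}$, let $X^\eps_t$ be the cube with $B_{t(\eps)}$ at the last vertex and $A$ at all the others. Its cofiber in any direction is the $(k-1)$-cube with $C$ at the last vertex and $*$ at all the others, and similarly for iterated cofibers. These do not depend on $\eps$, so $x_t=(X_t^\eps)$ is an object of $G_1\cdots G_1\C M$. Set
$$z=\sum_t(-1)^{\abs t}[x_t]\in C_k\C M,\qquad\abs t=\sum_\eps t(\eps).$$

\begin{lem}
The chain $z$ is a cycle, and $c(z)=1$.
\end{lem}

\begin{proof}
Fix a direction $i$. The face $d_1x_t$ consists of constant cubes with value $A$. It does not depend on $t$, so $d_1z=0$. The face $d_0x_t$ lies in a product of two copies of the category $G_1\cdots G_1\C M$ with $k-1$ factors $G_1$. It is the pair $(x_{t^+},x_{t^-})$, where $t^\pm$ is the restriction of $t$ to $\eps_i=\pm$. For $k=1$ this is the pair $(B_{t(+)},B_{t(-)})$. Since $\pi_0\F$ preserves products,
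$$d_0z=\sum_{t^+,t^-}(-1)^{\abs{t^+}+\abs{t^-}}\bigl([x_{t^+}],[x_{t^-}]\bigr).$$
The sum over $t^-$ kills the first coordinate and the sum over $t^+$ kills the second. So $z$ is a cycle. Finally, $c(x_t)=\prod_\eps t(\eps)$, hence $c(z)=(-1)^{2^k}=1$.
\end{proof}

All the categories in $G^k\C M$ have finite automorphism groups. By the group completion theorem \cite{MS}, the positive homotopy groups of $\F$ vanish rationally on them. Hence $\psi\otimes\mathbb Q$ is an isomorphism for $\C M$, and there exist $\alpha\in\pi_k\abs{wG^k\C M}$ and an integer $r\neq0$ with
$$\psi(\alpha)=r[z].$$
The element $\alpha$ has infinite order, as $c(z)=1$.

On the other hand, the additivity theorem applied to
$$(*\to V)\into(E\to V)\onto(E\to*)$$
shows that $K\C M$ is a product of two copies of the $K$-theory of finite pointed sets. By the Barratt--Priddy--Quillen theorem \cite[Proposition 3.5]{Seg}, $K_k\C M\cong\pi_k^s\oplus\pi_k^s$, which is finite. After replacing $\alpha$ by a non-zero multiple, we may assume that it maps to zero in $K_k\C M$. This proves the theorem for $\C M$.

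\subsection*{Varieties}
The constructible $\Z$-valued functions on a scheme $W$ of finite type over a field form a free abelian group, with basis the characteristic functions of the irreducible closed subsets. Let $\chi_W$ be the homomorphism to $\Z$ taking each basis element to $1$. For a constructible subset $D\subset W$ we write $\chi_W(D)$ for the value on its characteristic function. This number is additive under partitions of $D$. It does not change if we embed $W$ as a closed subscheme in a larger scheme.

For an object $x$ of $G_1\cdots G_1\C V$, each map \eqref{tops} identifies $Q(x)$ with an open subvariety of $\bar X^\eps$. So $Q(x)$ embeds diagonally as a locally closed subset of $W(x)=\prod_\eps\bar X^\eps$, and we define
$$c'(x)=\chi_{W(x)}(Q(x)).$$
This is additive, because $W(x)$ and $W(x')$ are disjoint closed subschemes of $W(x\vee x')$. For $y$ as in \eqref{cocycle}, $W(d_2y)$ is closed in $W(d_0y)=W(d_1y)$, and by \eqref{Qseq} the subset $Q(d_1y)$ is the disjoint union of $Q(d_2y)$ and $Q(d_0y)$. Hence $c'$ is a cocycle.

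By Lemma \ref{curves} there is an exact functor $\Phi\colon\C M\to\C V$ taking our two cofiber sequences to
$$\{0\}\into\{0\}\sqcup\Gm\onto\Gm,\qquad\{0\}\into\Aff^1\onto\Gm.$$
The diagonal $\Gm\subset W(\Phi x_t)$ is closed unless $t$ is identically $1$, in which case its closure has one more point. Therefore
$$c'(\Phi x_t)=1-\prod_\eps t(\eps),\qquad c'(\Phi z)=-1.$$
By naturality of $\psi$, the element $\Phi_*\alpha\in\pi_k\abs{wG^k\C V}$ has infinite order. By naturality of $\gamma_k$, it maps to zero in $K_k\C V$. This finishes the proof of Theorem \ref{sharp}.

\section{Comparison with pairs of weak cofiber sequences}

A weak cofiber sequence in the sense of \cite{MT08} is a diagram $A\into B\onto C_1\stackrel\sim\leftarrow C$. It defines a path in $\abs{wG.\C W}$,
$$(A,*)\To(B,C_1)\stackrel\sim\longleftarrow(B,C),$$
made of an edge and a weak equivalence. The end points do not involve $C_1$. So a pair of weak cofiber sequences on the same $A$, $B$ and $C$ defines a loop, which $\gamma$ takes to the $2$-sphere in $\abs{wS.\C W}$ described in \cite{MT08}. Muro and Tonks prove that every element of $K_1\C W$ arises in this way. This is an explicit form of the surjectivity in Theorem \ref{main} for $k=1$. Theorem \ref{main} gives representatives and relations in every degree: all elements of $K_n\C W$ are represented by spheres in $\abs{wG^n\C W}$, and two spheres represent the same element if and only if they become homotopic in $\abs{wG^{n+1}\C W}$.

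For $k=1$ the failure of injectivity can be seen on a single pair of cofiber sequences of varieties,
$$\xymatrix{\{0\}\;\ar@{>->}[r]&\Aff^1\sqcup\Gm\ar@<.7ex>@{->>}[r]^-{u}\ar@<-.7ex>@{->>}[r]_-{\tau u}&\Gm\sqcup\Gm.}$$
Here $u$ is the canonical projection and $\tau$ exchanges the two components. By relations (R4), (R6) and (R7) of \cite{MT08}, this pair represents $\pm[\tau]$ in $K_1\C V$, which is killed by $2$. Call the two sequences $x$ and $x'$. Following Nenashev, we can represent the same element by the loop in $\abs{wG.\C V}$ formed by the parallel edges $(x,x)$ and $(x,x')$. But
$$c'(x,x)=0+1=1,\qquad c'(x,x')=1+1=2,$$
so this loop has infinite order.

The cocycle $c'$ is defined for all separated schemes of finite type, so the example does not depend on the class of varieties chosen in the appendix. An adaptation of the $G$-construction to varieties has been used by Ng \cite{Ng} to study their $K_1$. The example shows that for the literal adaptation, with pairs of flags of closed subvarieties having the same complements, $\gamma$ is not injective on $\pi_1$. We make no claim about other definitions.

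\appendix

\section{Varieties as a Waldhausen category}

The $S.$-construction of varieties is due to Campbell \cite{Cam}, who works with a modification of Waldhausen's axioms. We check that, for a slightly restricted class of varieties, it comes from an ordinary Waldhausen category. In particular Theorem \ref{main} applies to it.

Fix a field. A \emph{variety} will be a reduced scheme of finite type in which every finite set of points lies in an affine open subset. Such schemes are separated, and they include all reduced quasi-projective schemes. Let $\C V$ be a small skeleton of the following category. Objects are varieties. A morphism from $X$ to $Y$ is an open subset $U\subset X$ together with a finite morphism $U\to Y$, and morphisms are composed as partial maps. Cofibrations are the everywhere defined closed immersions, and weak equivalences are the isomorphisms.

\begin{prop}
$\C V$ is a Waldhausen category with zero object $\emptyset$. The cofiber of $Z\into X$ is $X\setminus Z$.
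\end{prop}

\begin{proof}
Only the axiom on cobase change needs an argument. Consider a cofibration $Z\into X$ and a morphism from $Z$ to $Y$, given by $g\colon U\to Y$. Then $U$ is closed in the open subset $X'=X\setminus(Z\setminus U)$ of $X$. Let $W=X'\cup_UY$ be the push-out of ringed spaces. By Ferrand's theorem \cite[Th\'eor\`eme 5.4]{Fer}, $W$ is a scheme in which finite sets of points lie in affine open subsets, $X'\to W$ is finite, and $Y\to W$ is a closed immersion. The structure sheaf of $W$ embeds in the direct image of that of $X'\sqcup Y$. So $W$ is reduced, and it is of finite type by the Artin--Tate lemma.

A compatible pair of morphisms in $\C V$ from $X$ and $Y$ to a variety $T$ consists of open subsets $X_1\subset X$ and $Y_1\subset Y$ with $X_1\cap Z=g^{-1}(Y_1)$, and finite morphisms from $X_1$ and $Y_1$ to $T$ which agree on this subset. In particular $X_1\subset X'$. These data amount to an open subset $W_1\subset W$ and a morphism $W_1\to T$ whose composite with the finite surjection $X_1\sqcup Y_1\to W_1$ is finite. This last condition holds if and only if $W_1\to T$ is proper and quasi-finite, that is, finite. Hence $W$ is the push-out in $\C V$. For $Y=\emptyset$ we get $W=X\setminus Z$.
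\end{proof}

\begin{lem}\label{curves}
There is an exact functor $\Phi\colon\C M\to\C V$ which takes $a\colon E\to V$ to the disjoint union of one copy of $\Gm$ for each unattached cell and, for each $v\neq*$ in $V$, the union of the origin and the coordinate axes in $\Aff^{a^{-1}(v)}$.
\end{lem}

\begin{proof}
Deleting the base point turns a finite pointed set $E$ into a variety $E^\circ$ of dimension zero, and pointed maps into morphisms of $\C V$. The functors $E\mapsto E^\circ$ and $E\mapsto E^\circ\times\Aff^1$ preserve coproducts. Hence they preserve push-outs along injections, which are inclusions of summands. Let $\Phi(a)$ be the push-out in $\C V$ of
$$V^\circ\longleftarrow E^\circ\into E^\circ\times\Aff^1,$$
where the cofibration is the zero section. Then $\Phi$ preserves push-outs along cofibrations, since colimits commute with each other. The previous proof gives the stated description of $\Phi(a)$, which shows that $\Phi$ takes levelwise injections to closed immersions.
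\end{proof}

\end{document}
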